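\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dc}{\mathrm{D}_c}
\newcommand{\pD}{{}^p\mathrm{D}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\Perv}{{}^p\mathrm{Perv}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\RPhi}{\mathrm{R}\Phi}
\newcommand{\Lo}{\otimes^{\mathrm{L}}}
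\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Rep}{Rep}

\title{Perverse sheaves and finitely presented rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a topologically stratified space with finitely many strata, and let $p$ be a perversity, meaning any integer-valued function on the set of strata. For a ring $R$ write $\Perv(X;R)$ for the category of $p$-perverse sheaves of left $R$-modules which are constructible for the stratification, with no restriction on the size of their stalks. When $R$ is left noetherian write $\Perv^\ft(X;R)$ for the subcategory of objects of \emph{finite type}, those whose stalk cohomology is finitely generated. Over a field this is the usual category of perverse sheaves.

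Cipriani and Woolf \cite{CW} proved that, for a field $k$, the category $\Perv^\ft(X;k)$ consists of the finite-dimensional modules over a finite-dimensional algebra exactly when this is true of the local systems on every stratum. Their algebra is built separately for each field, and their condition already fails for $\C$ stratified by the origin and its complement. We show that a single ring describes the perverse sheaves for all coefficients, whatever the fundamental groups of the strata, and we relate its size to the size of these groups.

\begin{mainthm}[Theorems \ref{modules}, \ref{generation}, \ref{presentation} and \ref{finite}]
For each $X$ and $p$ there is a ring $A$ with equivalences
\[
\Perv(X;R)\simeq (R\otimes_\Z A)\Mod
\]
for all rings $R$. When $R$ is left noetherian, the objects of finite type correspond to the modules which are finitely generated over $R$. Moreover:
\begin{enumerate}
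\item $A$ is a finitely generated abelian group if and only if each stratum has finite fundamental group.
\item $A$ is a finitely generated ring if and only if each stratum has finitely generated fundamental group.
\item $A$ is a finitely presented ring if each stratum is homotopy equivalent to a CW complex with finite $2$-skeleton, and only if each stratum has finitely presented fundamental group.
\item Let $k$ be a commutative noetherian ring. Assume that $k$ is artinian, or that each stratum has finitely generated fundamental group. Then $\Perv^\ft(X;k)$ is equivalent to the category of finitely generated modules over a module-finite $k$-algebra if and only if the same is true of the finite type local systems on each stratum.
\end{enumerate}
\end{mainthm}

The theorem of \cite{CW} is part (4) for a field, together with their observation that the number of strata must then be finite. Example \ref{counterexample} shows that (4) fails for $k=\Z$ without the assumption on fundamental groups. The sufficient condition in (3) holds for all compact Whitney stratified spaces, and for algebraic Whitney stratifications of complex varieties. We do not know whether the necessary condition in (3) is also sufficient.

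The central construction is Theorem \ref{existence}, which produces a compact silting object for the perverse t-structure with integer coefficients. There are no projective covers or length arguments available in this generality. We use instead the compactness of links, which gives extension by zero a left adjoint preserving compact objects. The same adjoint shows that $A$ is assembled from the group rings of the strata by means of finitely presented modules. Parts (1), (2) and (4) follow from this by ring theory. For (3), ring theory gives finite presentation only up to a square-zero ideal, and we remove that ideal by deforming a universal perverse sheaf. The obstruction lies in degree two, which is why $2$-skeleta appear.

There are two lines of earlier work. The first concerns finite-dimensional algebras. It includes the results of Vilonen \cite{Vil} and of Be\u{\i}linson, Ginzburg and Soergel \cite{BGS} for complex varieties, and those of Treumann \cite{Tre} for arbitrary perversities under connectivity assumptions on the strata. Wiggins \cite{Wig} extended \cite{CW} to abstract recollements of length categories, and Cipriani and Woolf \cite{CW2} have since studied when their algebra also describes the constructible derived category. For stratifications by affine spaces, Riche, Soergel and Williamson \cite{RSW} construct projective generators over a discrete valuation ring.

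The second line allows infinite fundamental groups. Gelfand, MacPherson and Vilonen \cite{GMV}, building on \cite{MV}, describe middle perversity sheaves on stratified complex varieties, with field coefficients, by a finite quiver with relations. Their method is microlocal. Part (3) extends the existence of such a description to all perversities, to topological stratifications and to all coefficient rings. For general perversities, Haine, Porta and Teyssier \cite{HPT} recently constructed moduli stacks of perverse sheaves without using a quiver. Lampetti \cite{Lam} showed that these have good moduli spaces, and Lampetti and Pernice \cite{LP} showed that the latter are quasi-affine. For topologically stratified spaces the Main Theorem implies that their components are affine (Corollary \ref{moduli}).

Several of our tools are borrowed. The corepresentability of stalks by compact objects is part of the exodromy theory of \cite{PT,HPT}; we include a direct proof. The inductive step in Theorem \ref{existence} adapts the gluing of weight structures and silting objects developed by Bondarko \cite{Bon}, Liu, Vit\'oria and Yang \cite{LVY}, and Saor\'in and Zvonareva \cite{SZ}. The obstruction class in Proposition \ref{lifting} is the usual one for lifting a module along a square-zero extension.

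Notation and preliminary results are in \S\ref{background}, and \S\ref{local systems} treats a single stratum. The ring $A$ is constructed in \S\ref{projectives}. In \S\ref{finiteness} we prove its finiteness properties and apply them to moduli.

\section{Background}
\label{background}

\subsection{Topologically stratified spaces}

We follow \cite{GM}. Thus $X$ is a paracompact Hausdorff space with a finite closed filtration in which $X_n-X_{n-1}$ is a topological $n$-manifold, possibly empty. Each point of $X_n-X_{n-1}$ has a \emph{distinguished neighbourhood} $V\cong\R^n\times C(L)$, where $C(L)$ is the open cone on a \emph{compact} stratified space $L$ and the homeomorphism respects the filtrations. The strata are the components of the $X_n-X_{n-1}$, and we always assume that there are finitely many. A locally closed union of strata is a space of the same kind.

The space $X$ is locally compact, metrisable and finite-dimensional, so its locally closed subsets have uniformly bounded cohomological dimension. Each hypercohomology group of a complex therefore depends only on a bounded truncation. For this reason the standard facts recalled next hold for unbounded complexes.

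\subsection{The constructible derived category}

Let $\D(X;R)$ be the unbounded derived category of sheaves of left $R$-modules. Let $\Dc(X;R)$ be the full subcategory of \emph{constructible} complexes, those whose cohomology sheaves are locally constant on each stratum. We omit $R$ when it is $\Z$, and unadorned tensor products are over $\Z$.

Throughout, $\jmath\colon U\hookrightarrow X$ is the inclusion of an open union of strata, $\imath\colon Z\hookrightarrow X$ that of its complement, and $\imath_S\colon S\hookrightarrow X$ that of a stratum. The derived functors $\imath^*,\imath_*,\imath^!,\jmath_!,\jmath^*,\jmath_*$ commute with restriction of scalars, preserve constructibility, and form a recollement. If $V\cong\R^n\times C(L)$ is a distinguished neighbourhood of $x\in S$, then restriction gives isomorphisms
\begin{equation}
\label{local}
\RG(V;\sh{E})\cong\sh{E}_x
\qquad\text{and}\qquad
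\RG(V-S;\sh{N})\cong\RG(L;\sh{N}|_L)
\end{equation}
for constructible $\sh{E}$ on $V$ and $\sh{N}$ on $V-S$. See \cite[\S1.4]{GM} and \cite[V, \S3]{Bor}. These facts rest on homotopy invariance \cite[Proposition 2.7.8]{KS} and need no finiteness of stalks.

\begin{lemma}
\label{compact}
\begin{enumerate}
\item $\Dc(X)$ is closed under sums and products in $\D(X)$. It is generated by compact objects $\sh{G}_x$, for $x\in X$, with natural isomorphisms $\Hom(\sh{G}_x,\sh{E}[m])\cong H^m(\sh{E}_x)$.
\item The six recollement functors commute with sums of constructible complexes.
\item The functor $\jmath_!\colon\Dc(U)\to\Dc(X)$ has a left adjoint $\jmath^\sharp$, and $\jmath^\sharp$ preserves compact objects.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Local systems on a manifold are closed under sums, so $\Dc(X)$ is too. We claim that $\sh{E}$ is constructible if and only if $\RG(V;\sh{E})\to\RG(V';\sh{E})$ is an isomorphism whenever $V'\subset V$ are distinguished neighbourhoods of a common point. Necessity follows from (\ref{local}). Conversely, if $V$ is a distinguished neighbourhood of $x\in S$, the condition gives $\RG(V;\sh{E})\cong\sh{E}_y$ for every $y\in V\cap S$. So the cohomology sheaves are constant on $V\cap S$.

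Hence $\Dc(X)$ is the right orthogonal of a set of objects, namely the shifts of the cones of the maps $\Z_{V'}\to\Z_V$. It is therefore closed under products, and its inclusion in $\D(X)$ has a left adjoint $\lambda$ by \cite[Theorem 5.7]{AJS}. Put $\sh{G}_x=\lambda(\Z_V)$ for a distinguished neighbourhood $V$ of $x$. By (\ref{local}) it corepresents the stalk. Stalks commute with sums and detect the zero object, so the $\sh{G}_x$ are compact and generate.

(2) Only $\jmath_*$ and $\imath^!$ need an argument, and the triangle $\imath_*\imath^!\to\mathrm{id}\to\jmath_*\jmath^*$ reduces the second to the first. By factorising $\jmath$ we may assume that $Z$ is a single stratum. The stalk of $\jmath_*\sh{N}$ at a point of $Z$ is then $\RG(L;\sh{N}|_L)$ by (\ref{local}). This commutes with sums because $L$ is compact and finite-dimensional.

(3) By (1), stalks of constructible complexes commute with products. Checking on stalks, we see that $\jmath_!$ does too. As $\Dc(U)$ is compactly generated, Brown representability for the dual \cite[Theorem 8.6.1]{Nee} provides a left adjoint. It preserves compact objects because $\jmath_!$ commutes with sums.
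\end{proof}

\subsection{Perverse sheaves}

Gluing as in \cite[Th\'eor\`eme 1.4.10]{BBD} gives a t-structure on $\Dc(X;R)$ with
\begin{align*}
\pD^{\le0}&=\{\sh{E} : \sh{H}^m(\imath_S^*\sh{E})=0\text{ for all $S$ and all }m>p(S)\},\\
\pD^{\ge0}&=\{\sh{E} : \sh{H}^m(\imath_S^!\sh{E})=0\text{ for all $S$ and all }m<p(S)\}.
\end{align*}
Its heart is $\Perv(X;R)$, whose objects are bounded complexes, and we denote its cohomology functors by $\pH^m$. Both halves of the t-structure are closed under sums by Lemma \ref{compact}. Restriction of scalars, $\imath_*$ and $\jmath^*$ are t-exact, while $\imath^*$ and $\jmath_!$ are right t-exact.

\subsection{Silting objects}

Let $P$ be an object of an idempotent complete triangulated category with $\Hom(P,P[m])=0$ for $m>0$. Write $\add P$ for the summands of finite sums of copies of $P$, write $\thick P$ for the thick subcategory generated by $P$, and write $*$ for the formation of extensions. By \cite[Theorem 4.3.2]{Bon} or \cite[Proposition 2.8]{IY}, every $M\in\thick P$ fits into a triangle $M'\to M\to M''\to M'[1]$ with
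\begin{equation}
\label{weights}
M'\in\add P[-l]*\cdots*\add P[-1],
\qquad
M''\in\add P*\cdots*\add P[l]
\end{equation}
for some $l\ge1$.

\begin{lemma}
\label{fp modules}
Let $M\in\thick P$. If $\Hom(P,M[m])=0$ for all $m>0$, then $\Hom(P,M)$ is a finitely presented right $\End(P)$-module. If $\Hom(M,P[m])=0$ for all $m>0$, then $\Hom(M,P)$ is a finitely presented left $\End(P)$-module.
\end{lemma}
\begin{proof}
In the first case $\Hom(M',M)=0$, so $M$ is a summand of $M''$. There is a triangle $M_1\to M''\to M_2$ in which $M_1$ is the cone of a map $P_1\to P_0$ in $\add P$, and $M_2$ is an extension of objects of $\add P[m]$ with $m\ge2$. Then $\Hom(P,M'')\cong\Hom(P,M_1)$ is the cokernel of $\Hom(P,P_1)\to\Hom(P,P_0)$. It is finitely presented, and so are its summands. The second case is the first in the opposite category.
\end{proof}

Call $\sh{P}\in\Dc(X)$ \emph{$p$-silting} if it is a compact generator, lies in $\pD^{\le0}$, and satisfies $\Hom(\sh{P},\sh{E})=0$ for all $\sh{E}\in\pD^{\le-1}$. In this case $\Hom(\sh{P},\sh{P}[m])=0$ for $m>0$, and the truncation triangles give natural isomorphisms
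\begin{equation}
\label{t-exact}
\Hom(\sh{P},\sh{E}[m])\cong\Hom(\sh{P},\pH^m\sh{E}).
\end{equation}
Any set of compact generators generates the compact objects as a thick subcategory \cite[Chapter 4]{Nee}. So the compact objects form $\thick\sh{P}$, which is also the thick subcategory generated by the $\sh{G}_x$.

\section{Local systems}
\label{local systems}

Suppose that $X=S$ is a single stratum and $x\in S$. Then $\Perv(S;R)$ is a shift of the category $\Loc(S;R)\simeq R[\pi_1S]\Mod$ of local systems. The object
\[
\sh{P}_S=\sh{G}_x[-p(S)]
\]
corepresents $\sh{E}\mapsto H^{p(S)}(\sh{E}_x)$, so it is $p$-silting. Its truncation $\pH^0\sh{P}_S$ corepresents the forgetful functor on $\Z[\pi_1S]$-modules, and is therefore the regular representation. By (\ref{t-exact}),
\begin{equation}
\label{group ring}
\End(\sh{P}_S)^\op\cong\Z[\pi_1S].
\end{equation}

We will use two standard facts about presentations. A surjection from a finitely generated ring onto a finitely presented one has finitely generated kernel. A retract of a finitely presented ring is finitely presented.

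\begin{lemma}
\label{groups}
A group $G$ is finite, finitely generated or finitely presented if and only if $\Z[G]$ is, respectively, a finitely generated abelian group, a finitely generated ring or a finitely presented ring.
\end{lemma}
\begin{proof}
The forward implications and the first converse are clear. The supports of a set of ring generators generate $G$. Finally, suppose that $\Z[G]$ is finitely presented and write $G=F/N$ with $F$ free of finite rank. The kernel of $\Z[F]\to\Z[G]$ is a finitely generated ideal, so it is generated by finitely many elements $n-1$ with $n\in N$. These $n$ normally generate $N$.
\end{proof}

\section{Projective perverse sheaves}
\label{projectives}

\subsection{Existence of a silting object}

\begin{theorem}
\label{existence}
For every perversity $p$ the category $\Dc(X)$ contains a $p$-silting object. More precisely, given $p$-silting objects $\sh{P}_U$ on $U$ and $\sh{P}_Z$ on $Z$, there is one on $X$ of the form $\sh{P}=\sh{Q}\oplus\jmath_!\sh{P}_U$ with $\imath^*\sh{Q}\cong\sh{P}_Z$.
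\end{theorem}
\begin{proof}
The first statement follows from the second and \S\ref{local systems} by induction on the number of strata.

The objects $\jmath_!\sh{P}_U$ and $\imath_*\sh{P}_Z$ are compact because $\jmath^*$ and $\imath^!$ commute with sums. So $\sh{W}=(\jmath^\sharp\imath_*\sh{P}_Z)[-1]$ is compact by Lemma \ref{compact}, and lies in $\thick\sh{P}_U$. The unit $\eta\colon\imath_*\sh{P}_Z\to\jmath_!\sh{W}[1]$ induces isomorphisms
\begin{equation}
\label{unit}
\Hom(\sh{W}[1],\sh{N})\cong\Hom(\imath_*\sh{P}_Z,\jmath_!\sh{N})
\qquad\text{for all }\sh{N}\in\Dc(U).
\end{equation}
Choose a triangle $\sh{W}'\to\sh{W}\xrightarrow{\beta}\sh{W}''$ as in (\ref{weights}), and define $\sh{Q}$ by the triangle
\begin{equation}
\label{Q}
\jmath_!\sh{W}''\longrightarrow\sh{Q}\longrightarrow\imath_*\sh{P}_Z
\xrightarrow{\ \jmath_!\beta[1]\circ\eta\ }\jmath_!\sh{W}''[1].
\end{equation}
Then $\sh{Q}$ is compact and $\imath^*\sh{Q}\cong\sh{P}_Z$. Since $\sh{W}''\in\pD^{\le0}$, and $\jmath_!$ and $\imath_*$ are right t-exact, $\sh{P}=\sh{Q}\oplus\jmath_!\sh{P}_U$ lies in $\pD^{\le0}$.

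Suppose that $\Hom(\sh{P},\sh{E}[m])=0$ for all $m$. The summand $\jmath_!\sh{P}_U$ shows that $\jmath^*\sh{E}=0$, so $\sh{E}\cong\imath_*\sh{F}$. The summand $\sh{Q}$ then shows that $\Hom(\sh{P}_Z,\sh{F}[m])=0$ for all $m$, so $\sh{F}=0$. Thus $\sh{P}$ is a generator.

Now let $\sh{E}\in\pD^{\le-1}$ and put $\sh{N}=\jmath^*\sh{E}\in\pD^{\le-1}$. By adjunction, $\Hom(\jmath_!\sh{P}_U,\sh{E})$ and $\Hom(\sh{Q},\imath_*\imath^*\sh{E})$ vanish. In view of the triangle $\jmath_!\sh{N}\to\sh{E}\to\imath_*\imath^*\sh{E}$, it remains to show that $\Hom(\sh{Q},\jmath_!\sh{N})=0$. From (\ref{unit}) and (\ref{Q}) we get an exact sequence
\[
\Hom(\sh{W}''[1],\sh{N})\to\Hom(\sh{W}[1],\sh{N})\to\Hom(\sh{Q},\jmath_!\sh{N})
\to\Hom(\sh{W}'',\sh{N})\to\Hom(\sh{W},\sh{N})
\]
whose outer maps are, up to sign, induced by $\beta$. The object $\sh{W}'[1]$ is an extension of objects of $\add\sh{P}_U[-m]$ with $m\ge0$, so $\Hom(\sh{W}'[1],\sh{N})=0$. Hence the first map is surjective and the last is injective, and the middle term vanishes.
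\end{proof}

\begin{remark}
If $Z$ is a point and $p(Z)=0$, then $\sh{W}$ corepresents the cohomology of the link. The truncation $\sh{W}\to\sh{W}''$ plays the role of the perverse link of \cite{MV}, but requires neither a triangulation nor Morse theory.
\end{remark}

From now on $\sh{P}$ is obtained by this induction, taking $U$ to be a single open stratum at each step and $\sh{P}_U$ as in \S\ref{local systems}. We set
\[
A=\End(\sh{P})^\op\qquad\text{and}\qquad A_Z=\End(\sh{P}_Z)^\op.
\]

\subsection{Changing coefficients}

For $\sh{E}\in\Dc(X;R)$ let $\RPhi(\sh{E})=\RHom_\Z(\sh{P},\sh{E})\in\D(R)$, and let $\Phi(\sh{E})=\Hom(\sh{P},\sh{E})$ be its zeroth cohomology. This is a left $R\otimes A$-module, and $H^m\RPhi(\sh{E})\cong\Phi(\pH^m\sh{E})$ by (\ref{t-exact}). For any complex $N$ of right $R$-modules, $N\Lo_R\sh{E}$ is constructible and the natural map
\begin{equation}
\label{base change}
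N\Lo_R\RPhi(\sh{E})\longrightarrow\RPhi(N\Lo_R\sh{E})
\end{equation}
is an isomorphism. Indeed, the $N$ for which this holds include $R$, and they form a triangulated subcategory closed under sums because $\sh{P}$ is compact.

\begin{theorem}
\label{modules}
For every ring $R$ the functor $\Phi\colon\Perv(X;R)\to(R\otimes A)\Mod$ is an equivalence, compatible with restriction of scalars. A complex $\sh{E}\in\Dc(X;R)$ has perfect stalks if and only if $\RPhi(\sh{E})$ is perfect. If $R$ is left noetherian, a perverse sheaf $\sh{E}$ has finite type if and only if $\Phi(\sh{E})$ is finitely generated over $R$.
\end{theorem}
\begin{proof}
Let $\sh{P}_R=R\Lo\sh{P}$, an object of $\pD^{\le0}$ in $\Dc(X;R)$. For perverse $\sh{E}$ we have
\[
\Hom_R(\pH^0\sh{P}_R,\sh{E})\cong\Hom_R(\sh{P}_R,\sh{E})\cong\Phi(\sh{E}).
\]
On $\Perv(X;R)$ this functor is exact by (\ref{t-exact}), and commutes with sums because $\sh{P}$ is compact. It kills no non-zero object because $\sh{P}$ is a generator. So $\pH^0\sh{P}_R$ is a small projective generator, and by the Gabriel--Mitchell theorem $\Phi$ is an equivalence with the left modules over $\End_R(\pH^0\sh{P}_R)^\op$. By (\ref{t-exact}) this ring is $\End_R(\sh{P}_R)^\op$.

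Right multiplication on $R$ and the endomorphisms of $\sh{P}$ define a ring homomorphism $R\otimes A\to\End_R(\sh{P}_R)^\op$. Under adjunction it becomes the map
\[
R\otimes\Phi(\sh{P})=H^0\big(R\Lo\RPhi(\sh{P})\big)\longrightarrow\Phi(R\Lo\sh{P})
\]
induced by (\ref{base change}). The equality holds because $\RPhi(\sh{P})$ has no cohomology in positive degrees. So the homomorphism is bijective, which proves the first assertion.

Let $\mathrm{T}$ be a thick subcategory of $\D(R)$. The compact $\sh{M}\in\Dc(X)$ with $\RHom_\Z(\sh{M},\sh{E})\in\mathrm{T}$ form a thick subcategory. It contains $\sh{P}$ if and only if it contains every $\sh{G}_x$. Hence $\RPhi(\sh{E})\in\mathrm{T}$ if and only if all stalks of $\sh{E}$ lie in $\mathrm{T}$. Take $\mathrm{T}$ to be the perfect complexes, and then the complexes with finitely generated total cohomology.
\end{proof}

\subsection{Removing an open stratum}

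Let $e\in A$ be the projection of $\sh{P}$ onto its summand $\jmath_!\sh{P}_U$.

\begin{proposition}
\label{structure}
There are ring isomorphisms $eAe\cong\Z[\pi_1U]$ and $A/AeA\cong A_Z$. Moreover $eA$ is a finitely presented left $eAe$-module, and $Ae$ is a finitely presented right $eAe$-module.
\end{proposition}
\begin{proof}
The first isomorphism is (\ref{group ring}), since $\jmath_!$ is fully faithful. We have
\[
eA=\Hom(\jmath_!\sh{P}_U,\sh{P})\cong\Hom(\sh{P}_U,\jmath^*\sh{P}),
\qquad
Ae=\Hom(\sh{P},\jmath_!\sh{P}_U)\cong\Hom(\jmath^\sharp\sh{P},\sh{P}_U).
\]
Both $\jmath^*\sh{P}$ and $\jmath^\sharp\sh{P}$ are compact by Lemma \ref{compact}, the former because $\jmath_*$ commutes with sums. For $m>0$ the groups $\Hom(\sh{P}_U,\jmath^*\sh{P}[m])$ and $\Hom(\jmath^\sharp\sh{P},\sh{P}_U[m])$ are summands of $\Hom(\sh{P},\sh{P}[m])=0$. So Lemma \ref{fp modules} gives the statements about modules.

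Apply $\Hom(\sh{P},-)$ to the triangle $\jmath_!\jmath^*\sh{P}\to\sh{P}\to\imath_*\imath^*\sh{P}$. Since $\jmath_!\jmath^*\sh{P}[1]\in\pD^{\le-1}$, we obtain an exact sequence
\[
\Hom(\sh{P},\jmath_!\jmath^*\sh{P})\longrightarrow A\xrightarrow{\ \imath^*\ }A_Z\longrightarrow0.
\]
Clearly $\imath^*e=0$. Choose $\sh{P}_U^{\oplus n}\to\jmath^*\sh{P}$ which is surjective on $\Hom(\sh{P}_U,-)$. Its cone lies in $\pD^{\le-1}$, and so does the image of the cone under $\jmath_!$. Therefore every map $\sh{P}\to\jmath_!\jmath^*\sh{P}$ factors through $\jmath_!\sh{P}_U^{\oplus n}$, and the kernel of $\imath^*$ is $AeA$.
\end{proof}

\section{Finiteness properties}
\label{finiteness}

We keep this notation and write $\Lambda=eAe\cong\Z[\pi_1U]$. Fix generators $m_1=e,m_2,\ldots,m_s$ of the right $\Lambda$-module $Ae$.

\subsection{Finite generation}

\begin{theorem}
\label{generation}
The ring $A$ is finitely generated as an abelian group if and only if every $\pi_1S$ is finite. It is finitely generated as a ring if and only if every $\pi_1S$ is finitely generated.
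\end{theorem}
\begin{proof}
By Lemma \ref{groups} and induction, it suffices to show that $A$ has either property if and only if both $\Lambda$ and $A_Z$ have it. For the first property this holds because $\Lambda$ is a subgroup of $A$, $A_Z=A/AeA$, and $AeA$ is a quotient of $Ae\otimes_\Lambda eA$.

Suppose that $\Lambda$ and $A_Z$ are finitely generated rings. Take $e$, generators of $\Lambda$, generators of the modules $Ae$ and $eA$, and lifts of generators of $A_Z$. The subring which they generate contains $AeA$ and surjects onto $A_Z$, so it is $A$.

Conversely, let $a_1,\ldots,a_r$ generate $A$. Then $A_Z$ is finitely generated. For $\Lambda$ we use an argument of Artin--Tate type; compare \cite{MS}. Write $a_im_j=\sum_lm_lc_{ijl}$ with $c_{ijl}\in\Lambda$, and let $C$ be the subring of $\Lambda$ generated by the $c_{ijl}$ and the $em_l$. Then $\sum_lm_lC$ is a left ideal of $A$ containing $e$, so it equals $Ae$. Hence $\Lambda=\sum_lem_lC=C$.
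\end{proof}

In particular, when all the $\pi_1S$ are finite, $\Perv^\ft(X;R)$ has enough projectives for every left noetherian $R$. In that case the algebras of \cite{CW} are, up to Morita equivalence, the base changes of one module-finite $\Z$-algebra. So the dimensions of their basic algebras are bounded independently of the field.

\subsection{Finite presentation}

Say that a stratum has \emph{type $F_2$} if it is homotopy equivalent to a CW complex with finite $2$-skeleton. We begin with the purely algebraic steps.

\begin{lemma}
\label{fp corner}
If $A$ is finitely presented then so are $\Lambda$ and $A_Z$.
\end{lemma}
\begin{proof}
This is clear for $A_Z=A/AeA$. The ring $\Lambda$ is finitely generated by the previous proof, so it is the colimit of a sequence $\Lambda_0\to\Lambda_1\to\cdots$ of surjections of finitely presented rings. Lifting a presentation matrix, choose a finitely presented right $\Lambda_0$-module $N$ with $N\otimes_{\Lambda_0}\Lambda\cong(1-e)Ae$. Put $M_n=(\Lambda_0\oplus N)\otimes_{\Lambda_0}\Lambda_n$. As $\Lambda_0\oplus N$ is finitely presented,
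\[
\End_\Lambda(Ae)\cong\varinjlim\End_{\Lambda_n}(M_n).
\]
Since $A$ is finitely presented, its left action on $Ae$ lifts to a homomorphism $A\to\End_{\Lambda_n}(M_n)$ for some $n$. Increasing $n$, we may assume that $e$ maps to the projection onto the summand $\Lambda_n$. Restriction then gives a ring homomorphism $\Lambda=eAe\to\End_{\Lambda_n}(\Lambda_n)=\Lambda_n$ splitting $\Lambda_n\to\Lambda$. So $\Lambda$ is a retract of a finitely presented ring.
\end{proof}

\begin{lemma}
\label{square zero}
If $\Lambda$ and $A_Z$ are finitely presented, then there is a surjection $A'\to A$ from a finitely presented ring whose kernel $K$ satisfies $K^2=0$.
\end{lemma}
\begin{proof}
The ring $A$ is finitely generated by the proof of Theorem \ref{generation}. So it is a quotient of some $F=\Z\langle e,x_1,\ldots,x_r\rangle/(e^2-e)$, with $e$ mapping to $e$. Lift the $m_l$ to $\tilde m_l\in Fe$, with $\tilde m_1=e$. Lift a finite set of generators of $\Lambda$ to $eFe$, and let $C$ be the subring of $eFe$, with unit $e$, generated by these lifts. Let $A'$ be the quotient of $F$ by the following finitely many relations, all of which hold in $A$.
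\begin{enumerate}
\item[(a)] Defining relations of $\Lambda$, in the chosen lifts of its generators.
\item[(b)] For each $y\in\{e,x_1,\ldots,x_r\}$ and each $j$, a relation $y\tilde m_j=\sum_l\tilde m_lc_l$ with $c_l\in C$.
\item[(c)] Defining relations of the $\Lambda$-module $Ae$, written as $\sum_l\tilde m_lc_l=0$ with $c_l\in C$.
\item[(d)] Lifts to $F$ of finitely many generators of the kernel of $F/FeF\to A_Z$. Since $FeF$ surjects onto $AeA$, we can choose the lifts to map to zero in $A$.
\end{enumerate}
By (a), the image of $C$ in $A'$ is isomorphic to $\Lambda$. By (b), the $\tilde m_l$ generate $A'e$ as a right module over this image. By (c), $A'e\to Ae$ is then an isomorphism, so $Ke=0$. By (d), $K\subset A'eA'$. Therefore $K^2\subset KeA'=0$.
\end{proof}

The topological hypothesis enters through the next lemma.

\begin{lemma}
\label{vanishing}
Suppose that every stratum has type $F_2$. Let $\sh{E}\in\Perv(X;R)$ have perfect stalks, and let $(\sh{M}_\alpha)$ be a directed system in $\Perv(X;R)$ with $\varinjlim\Phi(\sh{M}_\alpha)=0$. Then
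\[
\varinjlim\Hom_{\D(X;R)}(\sh{E},\sh{M}_\alpha[2])=0.
\]
\end{lemma}
\begin{proof}
The compact $\sh{C}\in\Dc(X)$ such that $\varinjlim\Hom(\sh{C},\sh{M}_\alpha[m])=0$ for all $m$ form a thick subcategory. It contains $\sh{P}$, and hence every compact object. For $x\in S$ the functor $\sh{F}\mapsto H^0(\imath_S^!\sh{F})_x$ is corepresented by ${\imath_S}_!\sh{G}_x$, with $\sh{G}_x$ formed on $S$, and this is compact by Lemma \ref{compact}. So $\varinjlim H^m(\imath_S^!\sh{M}_\alpha)_x=0$ for all $m$.

The complex $\sh{E}$ is a finite iterated extension of the ${\imath_S}_!\imath_S^*\sh{E}$. It is therefore enough to prove, for each $S$, that $\varinjlim H^2(S;\sh{B}_\alpha)=0$, where
\[
\sh{B}_\alpha=\mathrm{R}\sh{H}om_R(\imath_S^*\sh{E},\imath_S^!\sh{M}_\alpha).
\]
Both arguments are constant complexes on any Euclidean ball in $S$. Hence $\sh{B}_\alpha$ has locally constant cohomology, with stalks $\RHom_R(\sh{E}_x,(\imath_S^!\sh{M}_\alpha)_x)$. These lie in degrees $\ge0$ because $\sh{E}$ and $\sh{M}_\alpha$ are perverse. Since $\sh{E}_x$ is perfect, $\varinjlim\sh{H}^b(\sh{B}_\alpha)_x=0$ for all $b$.

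By the hypercohomology spectral sequence, it now suffices to show that
\[
\varinjlim H^a(S;\sh{H}^b(\sh{B}_\alpha))=0\qquad\text{for }a\le2.
\]
Compute these groups by cellular cochains on a model of $S$ with finite $2$-skeleton. The group of $a$-cochains is a fixed finite power of the stalk $\sh{H}^b(\sh{B}_\alpha)_x$, so its colimit is zero.
\end{proof}

\begin{proposition}
\label{lifting}
Suppose that every stratum has type $F_2$. Let $A'\to A$ be a surjection of rings whose kernel $K$ satisfies $K^2=0$. Then there is a finitely generated ideal $I\subset K$ of $A'$ such that $A'/I\to A$ has a section which is a ring homomorphism.
\end{proposition}
\begin{proof}
We use sheaves of right modules. By Theorem \ref{modules}, $\Phi$ identifies $\Perv(X;A^\op)$ with $A$-bimodules and $\Perv(X;A'^{\op})$ with $(A,A')$-bimodules. In each case the right action is that of the coefficients. Let $\sh{E}$, $\sh{K}$ and $\sh{K}_I$ correspond to the $A$-bimodules $A$, $K$ and $K/I$. Here $I$ runs over the directed set of finitely generated ideals of $A'$ contained in $K$, so that $\varinjlim K/I=0$. By Theorem \ref{modules} the stalks of $\sh{E}$ are perfect complexes of right $A$-modules.

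Put $\sh{F}=\sh{E}\Lo_{A'}A\in\Dc(X;A^\op)$. By (\ref{base change}) we have $\RPhi(\sh{F})\cong A\Lo_{A'}A$, naturally with respect to endomorphisms of $\sh{P}$. This complex has no cohomology in positive degrees. In degrees $0$ and $-1$ its cohomology bimodules are $A$ and $\Tor_1^{A'}(A,A)=K/K^2=K$. So there is a triangle
\[
\sh{K}[1]\longrightarrow{}^p\tau_{\ge-1}\sh{F}\longrightarrow\sh{E}\xrightarrow{\ o\ }\sh{K}[2]
\]
in $\Dc(X;A^\op)$. By Lemma \ref{vanishing}, the image of $o$ in $\Hom(\sh{E},\sh{K}_I[2])$ vanishes for some $I$. For this $I$ the projection $\sh{K}[1]\to\sh{K}_I[1]$ extends over ${}^p\tau_{\ge-1}\sh{F}$. We obtain $\theta\colon\sh{F}\to\sh{K}_I[1]$ inducing the projection on $\pH^{-1}$.

The adjoint of $\theta$ is a morphism $\sh{E}\to\sh{K}_I[1]$ in $\Dc(X;A'^{\op})$. It defines an extension of perverse sheaves, and so an extension of $(A,A')$-bimodules
\[
0\longrightarrow K/I\longrightarrow M\longrightarrow A\longrightarrow0.
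\]
As an extension of right $A'$-modules its class is adjoint to $\RPhi(\theta)\colon A\Lo_{A'}A\to(K/I)[1]$. Choose $\mu\in M$ lifting $1$. The sequence $0\to K\to A'\to A\to0$ gives an isomorphism
\[
\Ext^1_{A'}(A,K/I)\cong\Hom_{A'}(K,K/I).
\]
Up to sign, it sends the class of $M$ to the map $\kappa\mapsto\mu\kappa$, and it sends any class to $H^{-1}$ of its adjoint. So $\kappa\mapsto\mu\kappa$ is, up to sign, the projection $K\to K/I$. By the five lemma, $a'\mapsto\mu a'$ induces an isomorphism $A'/I\cong M$ of right $A'$-modules.

Define $\sigma\colon A\to A'/I$ by $a\mu=\mu\,\sigma(a)$. This is a ring homomorphism because the two actions on $M$ commute. Projecting the defining equation to $A$ shows that $\sigma$ is a section.
\end{proof}

\begin{theorem}
\label{presentation}
If every stratum has type $F_2$ then $A$ is finitely presented. If $A$ is finitely presented then so is every $\pi_1S$.
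\end{theorem}
\begin{proof}
The second statement follows from Lemmas \ref{fp corner} and \ref{groups} by induction. For the first, $\Lambda$ is finitely presented by Lemma \ref{groups}, and $A_Z$ is finitely presented by induction. Apply Proposition \ref{lifting} to the ring $A'$ of Lemma \ref{square zero}. It exhibits $A$ as a retract of the finitely presented ring $A'/I$.
\end{proof}

\subsection{Module-finite algebras}

Let $k$ be a commutative noetherian ring and $B$ a $k$-algebra. Call a $B$-module \emph{finite} if it is finitely generated over $k$, and an ideal $I$ \emph{cofinite} if $B/I$ is finite. The annihilator of a finite module is cofinite, and so is the intersection of two cofinite ideals. Call $B$ \emph{bounded} if a single cofinite ideal annihilates all finite modules.

Boundedness holds if and only if the category of finite $B$-modules is equivalent to that of finitely generated modules over a module-finite $k$-algebra. One direction is immediate. For the other, there is a finite module $G$ such that every finite module is a quotient of some $G^{\oplus n}$, and we take the annihilator of $G$.

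\begin{theorem}
\label{finite}
Assume that $k$ is artinian or that every $\pi_1S$ is finitely generated. Then $\Perv^\ft(X;k)$ is equivalent to the category of finitely generated modules over a module-finite $k$-algebra if and only if the same holds for every $\Loc^\ft(S;k)$.
\end{theorem}
\begin{proof}
Let $B=k\otimes A$. By Proposition \ref{structure}, $eBe\cong k[\pi_1U]$ and $B/BeB\cong k\otimes A_Z$, and both $Be$ and $eB$ are finitely generated over $eBe$. By Theorem \ref{modules} and induction, it suffices to show that $B$ is bounded if and only if $eBe$ and $B/BeB$ are.

If $B$ is bounded then so is its quotient $B/BeB$. Any finite $eBe$-module $N$ is $eM$ for the finite $B$-module $M=Be\otimes_{eBe}N$, so $eBe$ is bounded too.

Conversely, suppose that $eBe$ and $B/BeB$ are bounded. A cofinite ideal of $eBe$ which annihilates all finite $eBe$-modules also annihilates all finite $B$-modules. After dividing $B$ by the ideal it generates, we may assume that $eBe$ is finite. Then $J=BeB$ is finite. Let $I_1\supset J$ be a cofinite ideal annihilating all finite $B/J$-modules.

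Suppose that $k$ is artinian. For any cofinite $I$ we have $I+J\supset I_1$, so
\[
\mathrm{length}_k(B/I)\le\mathrm{length}_k(J)+\mathrm{length}_k(B/I_1).
\]
A cofinite ideal of maximal colength is contained in all the others. It therefore annihilates every finite module.

Suppose instead that every $\pi_1S$ is finitely generated. Then $B$ is a finitely generated $k$-algebra by Theorem \ref{generation}. Let $I_0$ be the annihilator of the finite left module $J$, and put $I=I_0\cap I_1$. For any finite module $M$ we have $I_1M\subset JM$, so $I^2M\subset I_0JM=0$. The finite algebra $B/I$ is finitely presented over $k$, so $I$ is a finitely generated ideal. Hence $I/I^2$ is a finitely generated $B/I$-bimodule, and $I^2$ is cofinite.
\end{proof}

\begin{example}
\label{counterexample}
The assumption in Theorem \ref{finite} cannot be dropped when $k=\Z$. Put $H=\Z[\frac12]$ and choose a smooth manifold $S$ of dimension at least $5$ with $\pi_1S=H/\Z$. Let $E\to S$ be the hermitian line bundle whose Chern class is pulled back from the class of the extension $\Z\to H\to H/\Z$. Then $\pi_1(E-S)=H$, and the loop in a fibre represents $1\in H$. For each $n\ge1$ perform surgery on a circle representing $2^{-n}$ in the circle bundle of radius $n+1$. The resulting manifold $X$ contains the open unit disc bundle $D$, and $U=X-S$ is simply connected. Stratify $X$ by $S$ and $U$, with $p(S)=0$ and $p(U)=-1$.

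The group $H/\Z$ is divisible, and the automorphism group of a finitely generated abelian group is residually finite. So all finite type local systems on either stratum are constant, and the condition on the strata in Theorem \ref{finite} holds.

We use the standard description of perverse sheaves on $D$ by nearby and vanishing cycles \cite{Ver,MV}; it holds over $\Z$ on each fibre, and globalises because perverse sheaves form a stack. An object consists of $\Z[H]$-modules $N$ and $V$ with equivariant maps $u\colon N\to V$ and $v\colon V\to N$, such that the loop in a fibre acts as $\mathrm{id}+vu$ on $N$ and as $\mathrm{id}+uv$ on $V$. Perverse sheaves on $X$ are the objects for which $H$ acts trivially on $N$. For odd $m$ take
\[
N_m=\Z/m,\quad V_m=(\Z/m)^2,\quad u(a)=(a,0),\quad v(a,b)=b,\quad h\cdot(a,b)=(a+hb,b).
\]
Suppose that all of these were quotients of finite sums of copies of one finite type object $(N,V)$. The image of $\Z[H]$ in $\End_\Z(V)$ is a finitely generated abelian group, and it would surject onto the image of $\Z[H]$ in $\prod_m\End_\Z(V_m)$. But the elements $h-\mathrm{id}$ form a subgroup of the latter isomorphic to $\Z[\frac12]$. So $\Perv^\ft(X;\Z)$ is not the category of finitely generated modules over any ring.
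\end{example}

\subsection{Remarks on moduli}

For a commutative ring $R$ let $\mathfrak{M}(R)$ be the groupoid of flat families of perverse sheaves. These are the $\sh{E}\in\Dc(X;R)$ with perfect stalks such that $N\Lo_R\sh{E}$ is perverse for every $R$-module $N$. When $X$ is also one of the spaces treated in \cite{HPT}, this is the classical truncation of the derived stack constructed there. Let $\Rep_n(A)$ be the affine scheme whose $R$-points are the ring homomorphisms $A\to M_n(R)$.

\begin{corollary}
\label{moduli}
There is an isomorphism of stacks over $\Z$
\[
\mathfrak{M}\cong\coprod_{n\ge0}\,[\Rep_n(A)/\mathrm{GL}_n].
\]
If every $\pi_1S$ is finitely generated, then each $\Rep_n(A)$ has finite type over $\Z$. In that case, over a field $k$ of characteristic zero, $\mathfrak{M}$ has a good moduli space which is a disjoint union of affine schemes of finite type.
\end{corollary}
\begin{proof}
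By Theorem \ref{modules} and (\ref{base change}), $\sh{E}$ is a flat family if and only if $\RPhi(\sh{E})$ is perfect and $N\Lo_R\RPhi(\sh{E})$ is concentrated in degree zero for all $N$. This says that $\sh{E}$ is perverse and that $\Phi(\sh{E})$ is a finitely generated projective $R$-module. By (\ref{base change}), $\Phi$ commutes with base change of such families. So $\mathfrak{M}$ is the stack of vector bundles with an action of $A$, which is the displayed one. The finite type statement follows from Theorem \ref{generation}. In characteristic zero $\mathrm{GL}_n$ is linearly reductive, so the $n$th piece has as good moduli space the spectrum of the finitely generated algebra $k[\Rep_n(A)]^{\mathrm{GL}_n}$; see \cite{Alp}.
\end{proof}

For topologically stratified spaces this strengthens the quasi-affineness theorem of \cite{LP}. It does not address the derived structure studied in \cite{HPT}, or the non-conical stratifications allowed there.

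\end{document}
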